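\documentclass[12pt, a4paper]{amsart}

\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[a4paper, margin=1.15in]{geometry}

\newcommand{\df}{\operatorname{df}}
\newcommand{\rdf}{\operatorname{rdf}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Zz}{\mathbb{Z}_2\times\mathbb{Z}_2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal triples of perfect matchings]
{Optimal triples of perfect matchings\\ and Berge's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berge conjectured that five perfect matchings suffice to cover
the edges of any bridgeless cubic graph. For graphs of small
colouring defect, such a cover can be found by taking three
perfect matchings that miss as few edges as possible and adding
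two more. Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela, and
\v{S}koviera asked whether an optimal triple can always be
completed in this way. We show that the answer is negative even
for cyclically $5$-edge-connected snarks of defect $20$, and even
if the triple is allowed to miss any fixed number of edges.
For bridgeless cubic graphs in general, every optimal triple may
require five further perfect matchings, and the assertion that
five are always enough is equivalent to Berge's conjecture. We
also construct cyclically $5$-edge-connected snarks with defect
$6$ and arbitrarily large regular defect. This solves another
problem of the same authors, and the value $6$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A \emph{Berge cover} of a cubic graph is a collection
of at most five perfect matchings whose union contains every
edge. Berge's conjecture, open since the 1970s, asserts that
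every bridgeless cubic graph has one. Mazzuoccolo \cite{Mazz}
proved it equivalent to the conjecture of Fulkerson \cite{F} that
six perfect matchings can cover each edge exactly twice. By a
theorem of M\'a\v{c}ajov\'a and Mazzuoccolo \cite{MM}, it would be
enough to verify Fulkerson's conjecture for cyclically
$5$-edge-connected graphs.

One approach to Berge's conjecture begins with the best available
substitute for a $3$-edge-colouring. A \emph{$3$-array} of a cubic
graph $G$ is a triple of perfect matchings, and it is
\emph{optimal} if the number of edges belonging to none of them is
minimum. This minimum, introduced by Steffen \cite{S}, is the
\emph{colouring defect} $\df(G)$, or briefly the \emph{defect}.
Steffen found Berge covers in cyclically $4$-edge-connected cubic
graphs of defect $3$ and~$4$. Karab\'a\v{s}, M\'a\v{c}ajov\'a,
Nedela, and \v{S}koviera \cite{KMNS-Berge} dispensed with the
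connectivity assumption for defect $3$; see also \cite{KMNS-AT}.
The covers in \cite{KMNS-Berge} all arise by adding at most two
perfect matchings to an optimal $3$-array. In a remark at the end
of \cite[Section~6]{KMNS-Berge} the authors single out the general
problem of whether an optimal $3$-array extends to a Berge cover.
A positive answer would prove Berge's conjecture.

The aim of this paper is to solve this problem. The answer is
negative in two strong senses.

\medskip

First, the method already fails for graphs of bounded defect in
the class to which Fulkerson's conjecture has been reduced. It
cannot be repaired by choosing the optimal array carefully, nor by
accepting an array that is only close to optimal.

\begin{theorem}\label{thm:1}
For all integers $N>d\ge 20$ there exists a cyclically
$5$-edge-connected snark of defect $d$ in which every $3$-array
with fewer than $N$ uncovered edges leaves all edges of a
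$5$-cycle uncovered. In particular, no such $3$-array extends to a
Berge cover.
\end{theorem}

Second, we ask what should replace the number five in the problem.
If Berge's conjecture holds, then any $3$-array can be extended to
a cover with eight perfect matchings, simply by adding a whole
Berge cover to it. Nothing better is possible, and even this bound
is as hard as the conjecture itself.

\begin{theorem}\label{thm:2}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item For every $N>78$ there exists a bridgeless cubic graph of
    defect $78$ in which no $3$-array with fewer than $N$
    uncovered edges extends to a cover with seven perfect
    matchings.
\item Berge's conjecture holds if and only if every bridgeless
    cubic graph has an optimal $3$-array that extends to a cover
    with eight perfect matchings.
\end{enumerate}
\end{theorem}

These theorems do not decide Berge's conjecture, and none of our
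graphs is claimed to be a counterexample to it. They show that
Berge covers, if they exist, may have to be far from optimal
$3$-arrays.

The same phenomenon occurs for the conjecture of Fan and Raspaud
\cite{FR}, according to which every bridgeless cubic graph has a
\emph{regular} $3$-array, one whose three members have no common
edge. The \emph{regular defect} $\rdf(G)$ is the minimum number of
edges left uncovered by a regular $3$-array (or $|E(G)|$ if there
is none). It was proved in \cite{KMNS-regular} that graphs of
defect $4$ can have arbitrarily large regular defect. The examples
contain triangles, and Problem~1 of \cite{KMNS-regular} asks
whether the two invariants can be arbitrarily far apart for
cyclically $4$-edge-connected snarks of girth at least~$5$. We
show that they can, and determine the values of the defect for
which this happens.

\begin{theorem}\label{thm:3}
If $G$ is a snark of girth at least $5$ with $\df(G)\le 5$, then
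$\rdf(G)=\df(G)$. On the other hand, for all integers $N>d\ge 6$
there exists a cyclically $5$-edge-connected snark $G$ with
$\df(G)=d$ and $\rdf(G)\ge N$.
\end{theorem}

Theorems~\ref{thm:1} and~\ref{thm:3} both follow from
Theorem~\ref{thm:completion}, which embeds a given small graph in
a cyclically $5$-edge-connected cubic graph so that chosen edges
behave like bridges for all near-optimal $3$-arrays. Its proof
uses Kochol's method of superposition \cite{Ko} and the snarks of
large girth constructed in \cite{KMNS-girth}. The latter paper is
also the source of the idea of cutting supervertices out of
vertex-transitive graphs. That large girth restricts the position
of uncovered edges was observed by Steffen \cite{S} and exploited
in \cite{KMNS-regular}. The proof of Theorem~\ref{thm:2} attaches
copies of the Petersen graph along $2$-edge-cuts, a device known
from \cite{Mazz} and \cite{EM}.

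\medskip

Sections~\ref{sec:prelim} and~\ref{sec:arrays} collect the
necessary background on cubic graphs and on $3$-arrays. Our two
constructions are developed in Section~\ref{sec:tools}. We prove
Theorems~\ref{thm:1} and~\ref{thm:3} in Section~\ref{sec:thm1},
and Theorem~\ref{thm:2} in Section~\ref{sec:thm2}. The last
section shows that even regular optimal arrays need not extend to
Berge covers.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{2.1. Graphs.} All graphs are finite, and parallel
edges are allowed. A \emph{circuit} is a connected $2$-regular
graph, and a \emph{$k$-cycle} is a circuit with $k$ edges. For a
set $X$ of vertices, $\delta(X)$ denotes the set of edges with
exactly one end in $X$. A connected graph is \emph{cyclically
$k$-edge-connected} if $|\delta(X)|\ge k$ whenever both $X$ and its
complement induce subgraphs containing circuits.

If $X$ induces a forest with $c$ components in a cubic graph, then
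\begin{equation}\label{eq:forest}
|\delta(X)|=|X|+2c.
\end{equation}
Hence a cyclically $5$-edge-connected cubic graph is
$3$-edge-connected, and it has girth at least $5$ if it has more
than six vertices.

A \emph{multipole} is like a cubic graph, except that it may have
\emph{dangling edges}, which have only one endvertex. We obtain
multipoles from cubic graphs by deleting a vertex, which leaves
three dangling edges, or by cutting an edge, which leaves two.
Two dangling edges can be \emph{joined} into an ordinary edge.

\medskip

\noindent\textbf{2.2. Edge colourings and flows.} By a
\emph{colouring} we mean a proper $3$-edge-colouring. We regard
the colours $1$, $2$, and $3$ as the nonzero elements of $\Zz$. A
\emph{nowhere-zero flow} on a graph is an assignment of such
elements to its edges for which the values at each vertex sum to
zero (\emph{Kirchhoff's law}). For cubic graphs the two notions
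coincide. Note that a list of colours has sum zero exactly when
the three colours occur in it with the same parity. Adding up
Kirchhoff's law over all vertices gives the following standard
fact.

\begin{lemma}[Parity Lemma]
In every colouring of a multipole, the colours of the dangling
edges sum to zero.
\end{lemma}

A \emph{snark} is a $2$-connected cubic graph without a colouring.
Its \emph{oddness} is the least number of odd circuits in any of
its $2$-factors. We need two published results.

\begin{theorem}[{\cite{KMNS-girth}}]\label{thm:girth}
There exist cyclically $5$-edge-connected snarks of oddness $2$
and arbitrarily large girth.
\end{theorem}

\begin{theorem}[{\cite[Theorem~17]{NS}}]\label{thm:transitive}
Every connected vertex-transitive cubic graph of girth $g\ge 6$ is
cyclically $g$-edge-connected.
\end{theorem}

\noindent\textbf{2.3. Perfect matchings.} If $M$ is a perfect
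matching and $X$ is a set of vertices, then $|M\cap\delta(X)|$ has
the same parity as $|X|$. Every bridgeless cubic graph has a
perfect matching, by Petersen's theorem.

We write $Pg$ for the Petersen graph. It is a snark with exactly
six perfect matchings. Every edge lies in exactly two of them, and
any two of them have exactly one common edge.

\section{Arrays of perfect matchings}\label{sec:arrays}

\noindent Let $\M=(M_1,M_2,M_3)$ be a $3$-array of a cubic graph.
The \emph{weight} $w(e)$ of an edge $e$ is the number of indices
$i$ with $e\in M_i$. Edges of weight $0$, $1$, $2$, and $3$ are
called \emph{uncovered}, \emph{simply}, \emph{doubly}, and
\emph{triply covered}, respectively. The \emph{colour} of a simply
covered edge is the index of the matching containing it. We denote
the set of uncovered edges by $U(\M)$, and say that $\M$
\emph{extends to a cover with $3+k$ perfect matchings} if $U(\M)$
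is contained in a union of $k$ perfect matchings. Extending to a
Berge cover is the case $k=2$.

The edges that are not simply covered form the \emph{core} of
$\M$. The three weights at a vertex are $1,1,1$, or $2,1,0$, or
$3,0,0$. Thus the core has minimum valency at least $2$, each of
its vertices is incident with an uncovered edge, and the ends of a
triply covered edge are incident with two. If $t$ edges are triply
covered, it follows that the core has exactly
\begin{equation}\label{eq:core}
2|U(\M)|-2t
\end{equation}
vertices. This count already gives the first part of
Theorem~\ref{thm:3}.

\begin{proposition}\label{prop:five}
In a cubic graph of girth at least $5$, every $3$-array with at
most five uncovered edges is regular.
\end{proposition}

\begin{proof}
Suppose that an edge $uv$ is triply covered. By the assumption on
girth, the other neighbours of $u$ and $v$ are four distinct and
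pairwise nonadjacent vertices. Each of them is incident with an
uncovered edge, and therefore also with an edge of weight at
least~$2$. Edges of weight at least $2$ form a matching, so these
four edges lead to four further vertices of the core. Hence the
core has at least ten vertices, and \eqref{eq:core} yields
$|U(\M)|\ge 6$.
\end{proof}

\section{Tools}\label{sec:tools}

\noindent This section provides two ways of controlling all
$3$-arrays that leave few edges uncovered. The first,
Theorem~\ref{thm:completion}, produces cyclically
$5$-edge-connected graphs. The second, Lemma~\ref{lem:marks},
creates $2$-edge-cuts, but in return gives information about all
perfect matchings of the resulting graph.

\begin{theorem}\label{thm:completion}
Let $\Phi$ be a graph with all vertices of valency $2$ or $3$,
whose circuits are pairwise disjoint and of length at least $5$.
Let $D_1,\dots,D_r$, where $r\ge 2$, be a partition of its
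$2$-valent vertices into sets of even size, and let $N\ge1$. Then
$\Phi$ is an induced subgraph of a cyclically $5$-edge-connected
cubic graph $G$ with the following properties, where $e_v$ denotes
the edge of $G-E(\Phi)$ incident with a $2$-valent vertex $v$
of~$\Phi$.
\begin{enumerate}[{\rm (i)}]
\item The graph $G-E(\Phi)$ has a colouring in which every edge
    $e_v$ has colour $1$.
\item If a $3$-array of $G$ has fewer than $N$ uncovered edges,
    then all edges of $G-E(\Phi)$ are simply covered, and for each
    $i$ every colour occurs an even number of times on the edges
    $e_v$ with $v\in D_i$.
\end{enumerate}
\end{theorem}

The graph $G$ will be obtained from a base graph by substituting
multipoles for its edges and vertices. The next three lemmas
supply the ingredients.

\begin{lemma}\label{lem:base}
For every $r\ge 2$ there is a $2$-edge-connected graph $T$ of
maximum valency at most $4$, with distinct vertices
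$h_1,\dots,h_r$, such that
\begin{enumerate}[{\rm (i)}]
\item $T$ has a nowhere-zero flow, and
\item if an assignment of nonzero elements of $\Zz$ to the edges
    of $T$ satisfies Kirchhoff's law at all vertices other than
    $h_1,\dots,h_r$, then it is a nowhere-zero flow.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $r-1$ copies of $Pg-e$, where $e$ is an edge of $Pg$, and
chain them together by identifying the two $2$-valent vertices of
the $j$-th copy with $h_j$ and $h_{j+1}$. The resulting graph $T$
is $2$-edge-connected because $Pg-e$ is. Since $Pg-e$ is a
subdivision of the M\"obius ladder on eight vertices, which has a
colouring, we get (i).

Now consider an assignment as in (ii), and add up Kirchhoff's law
over the eight trivalent vertices of the $j$-th copy. We see that
the two edges of this copy at $h_j$ have the same sum as its two
edges at $h_{j+1}$. If this sum were nonzero, we could assign it
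to $e$ and obtain a nowhere-zero flow on $Pg$. So it is zero for
every~$j$, which proves (ii).
\end{proof}

By Theorem~\ref{thm:girth}, for any $g\ge5$ there is a cyclically
$5$-edge-connected snark $S$ of girth at least $g$ having a
$2$-factor with exactly two odd circuits. Choose nonadjacent
vertices $u$ and $v$, one on each of these circuits, and delete
them. We call the resulting multipole a \emph{superedge}. Its two
\emph{connectors} are the triples of dangling edges left by $u$
and by $v$.

\begin{lemma}\label{lem:superedge}
In every colouring of a superedge, the colours in the two
connectors have the same sum, and this sum is nonzero. Each
nonzero element of $\Zz$ is the sum for some colouring.
\end{lemma}

\begin{proof}
The sums are equal by the Parity Lemma. If they were zero, each
connector would carry three distinct colours and $S$ would have a
colouring.

For the second statement, give colour $3$ to the edges outside the
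$2$-factor and colour its even circuits alternately with $1$ and
$2$. Each of the two odd circuits has become a path with an odd
number of edges, the first and the last being dangling. Colour it
alternately, beginning and ending with $2$. Both connectors now
have sum $2+2+3=3$, and permuting the colours gives the other two
values.
\end{proof}

The multipoles in the next lemma will be called
\emph{supervertices}.

\begin{lemma}\label{lem:supervertex}
Let $c_1,\dots,c_k$ be colours with sum zero, and let $g>k+2$.
There exists a multipole $W$ with $k$ dangling edges such that
\begin{enumerate}[{\rm (i)}]
\item $W$ has a colouring in which the dangling edges receive
    $c_1,\dots,c_k$;
\item $W$ has girth at least $g$, and the endvertices of any two
    dangling edges are at distance at least $g$ in $W$;
\item if $V(W)$ is partitioned into two nonempty sets with at most
    four edges between them, then two of these edges are adjacent.
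\end{enumerate}
\end{lemma}

\begin{proof}
The free product $\mathbb{Z}_2*\mathbb{Z}_2*\mathbb{Z}_2$ is
residually finite, so it has finite quotients in which no short
nonempty reduced word is trivial. Their Cayley graphs are
connected vertex-transitive cubic graphs of arbitrarily large
girth, and the three generators define a colouring of each of
them. Let $L$ be such a graph whose girth is sufficiently large in
terms of $g$.

The three colours occur among $c_1,\dots,c_k$ with the same
parity. If this parity is odd, delete one vertex of $L$, which
produces one dangling edge of each colour. The colours still to be
produced come in equal pairs, and for each pair we cut one edge of
that colour. Since $L$ has large girth and hence large diameter,
we can make these changes at places whose mutual distances are at
least $g+2$. The resulting multipole $W$ satisfies (i) and (ii).

Consider a partition as in (iii). Restore the cut edges and the
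deleted vertex, putting the latter on either side. This gives a
partition of $V(L)$ with at most $k+4$ edges across. By
Theorem~\ref{thm:transitive}, one of its sides contains no
circuit, so one side of the original partition induces a forest
in~$W$. Let $Z$ be a component of this forest, with $z$ vertices.
Each of the $z+2$ edges leaving $Z$ is dangling or crosses the
partition, whence $z\le k+2<g$. By (ii), at most one dangling edge
is incident with $Z$. If $z=1$, the only vertex of $Z$ is thus
incident with two crossing edges. If $z\ge2$, the same holds for a
leaf of $Z$ that has no dangling edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
Put $g=2N+|V(\Phi)|+15$. Let $T$ be the graph from
Lemma~\ref{lem:base}, and fix a nowhere-zero flow $\psi$ on $T$.

For each edge $f$ of $T$ take a copy $S_f$ of a superedge made
from a snark $S$ of girth at least $g$, and associate its two
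connectors with the two ends of $f$. By
Lemma~\ref{lem:superedge}, we can colour $S_f$ so that both
connectors have sum $\psi(f)$. To each $2$-valent vertex $v$ of
$\Phi$ attach a dangling edge $e_v$ of colour $1$, and associate
it with $h_i$, where $v\in D_i$.

Each vertex $x$ of $T$ is now associated with at most
$12+|V(\Phi)|$ dangling edges. Their colours sum to zero, because
$\psi$ is a flow and every $|D_i|$ is even. Take a coloured
supervertex $W_x$ for this list of colours, and join its dangling
edges to those associated with $x$, always matching equal colours.
Let $G$ be the resulting cubic graph. Statement~(i) holds by
construction.

We refer to $\Phi$, the superedges, and the supervertices as the
\emph{pieces} of $G$. Observe that an edge between two different
pieces has exactly one end in a supervertex.

\medskip\noindent
Claim 1. \emph{If a $3$-array of $G$ has fewer than $N$ uncovered
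edges, then its core is contained in $\Phi$.}

\medskip\noindent
\emph{Proof of Claim 1.} By \eqref{eq:core}, the core has fewer
than $g$ vertices. Suppose that the graph $K$ formed by the edges
of the core outside $E(\Phi)$ is nonempty. Every vertex of $K$
outside $\Phi$ has valency at least $2$ in $K$, and every vertex
of $K$ in $\Phi$ has valency~$1$. Therefore $K$ contains a circuit
disjoint from $\Phi$, or a path joining two vertices of $\Phi$. A
circuit that lies within one superedge or one supervertex has at
least $g$ vertices. Any other circuit, and any such path, enters
some supervertex by one edge and leaves it by another, and so it
has at least $g$ vertices by
Lemma~\ref{lem:supervertex}~(ii). This contradiction proves
Claim~1.

\medskip

To finish the proof of (ii), take such a $3$-array. By Claim~1, it
induces a colouring of $G-E(\Phi)$. For an edge $f$ of $T$ let
$\xi(f)$ be the sum of the colours in either connector of $S_f$;
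this is a nonzero element by Lemma~\ref{lem:superedge}. The Parity
Lemma, applied to $W_x$, shows that $\xi$ satisfies Kirchhoff's
law at each vertex $x$ different from $h_1,\dots,h_r$. By
Lemma~\ref{lem:base}~(ii), it satisfies the law at each $h_i$ as
well. The Parity Lemma, applied to $W_{h_i}$, now implies that the
colours of the edges $e_v$ with $v\in D_i$ sum to zero. The three
colours therefore occur on these edges with the same parity, which
must be even because $|D_i|$ is even.

\medskip\noindent
Claim 2. \emph{The graph $G$ is cyclically $5$-edge-connected.}

\medskip\noindent
\emph{Proof of Claim 2.} Among all partitions of $V(G)$ into two
sets $X$ and $Y$ that both contain circuits, choose one with
$|\delta(X)|$ minimum, and suppose that $|\delta(X)|\le 4$. No
vertex is incident with two edges of $\delta(X)$, since such a
vertex lies on no circuit of its own side and could be moved to
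the other side to reduce the cut. By
Lemma~\ref{lem:supervertex}~(iii), each supervertex lies entirely
in $X$ or entirely in $Y$.

Assume first that both sides contain supervertices. As $T$ is
$2$-edge-connected, there are at least two edges $f=xy$ of $T$
with $W_x$ in $X$ and $W_y$ in $Y$. For each of them, the edges of
$\delta(X)$ incident with vertices of $S_f$ correspond to an edge
cut of $S$ separating $u$ from $v$. Since $S$ is
$3$-edge-connected, we get $|\delta(X)|\ge6$, a contradiction.

We may thus assume that all supervertices lie in $Y$. There are no
edges between the remaining pieces. Hence the subgraph induced by
$X$ has a component that contains a circuit and lies within $\Phi$
or within a superedge. Its vertex set $Z$ satisfies
$\delta(Z)\subseteq\delta(X)$.

If this component lies in $\Phi$ and has $\rho\ge1$ circuits, then
it has $|Z|-1+\rho$ edges and $|Z|\ge5\rho$, because the circuits
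of $\Phi$ are disjoint and of length at least $5$. Consequently
\[
|\delta(Z)|=|Z|+2-2\rho\ge 3\rho+2\ge5,
\]
which is impossible. If it lies in a superedge, regard $Z$ as a
subset of $V(S)-\{u,v\}$. At most four edges of $S$ leave $Z$, so
$V(S)-Z$ induces a forest. By \eqref{eq:forest}, this forest is a
single vertex or a single edge. But it contains the nonadjacent
vertices $u$ and $v$. Claim~2 follows, and with it the theorem.
\end{proof}

We turn to the second construction. Let $G$ and $H$ be disjoint
bridgeless cubic graphs with edges $e=uv$ and $f=xy$,
respectively. To \emph{insert $H$ into $e$ along $f$} means to
replace $e$ and $f$ with two new edges $ux$ and $vy$, called the
\emph{copies} of $e$ and of $f$. The result is a bridgeless cubic
graph. Since $G$ has even order, each perfect matching of the new
graph contains both copies or neither, and so it \emph{induces}
perfect matchings of $G$ and $H$. Conversely, perfect matchings
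$M$ of $G$ and $M'$ of $H$ can be combined whenever $e\in M$ is
equivalent to $f\in M'$. The same applies, member by member, to
$3$-arrays.

A \emph{marked graph} is a bridgeless cubic graph in which some
edges are marked. Its $3$-array is \emph{admissible} if every
marked edge is simply covered. Marks are inherited under
insertion, the copies being marked if $e$ or $f$ is. Thus an array
of the new graph is admissible exactly when both induced arrays
are.

\begin{lemma}\label{lem:marks}
Let $B$ be a marked graph that has an admissible $3$-array, let
$d$ be the least number of edges left uncovered by such an array,
and let $N>d$. There exists a bridgeless cubic graph $G$ of defect
$d$ in which every $3$-array $\M$ with fewer than $N$ uncovered
edges induces an admissible $3$-array $\M'$ of $B$, and
\begin{enumerate}[{\rm (i)}]
\item if $k$ perfect matchings of $G$ cover $U(\M)$, then $k$
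    perfect matchings of $B$ cover $U(\M')$;
\item if $\M$ is optimal and $\M'$ is regular, then $\M$ is
    regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Construct $G$ by inserting $N$ copies of $K_4$ into every marked
edge of $B$, each time using one of the current copies of that
edge. The graph $K_4$ has exactly three perfect matchings, and
they partition its edges. Hence a $3$-array of $K_4$ either covers
all edges simply or leaves two edges uncovered. In the latter case
at least one of these two edges was not used for the insertion,
and is an edge of~$G$.

If an array of $G$ induces a weight different from $1$ on a marked
edge of $B$, then each of the $N$ copies of $K_4$ inserted there
contains an uncovered edge. So $\M'$ is admissible whenever
$|U(\M)|<N$. In that case the edges of $U(\M')$ are unmarked, and
therefore $U(\M')\subseteq U(\M)$. This proves (i) and shows that
$\df(G)\ge d$.

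Conversely, an admissible array of $B$ extends to $G$ with all new
edges simply covered, so $\df(G)=d$. It follows that an optimal
array of $G$ covers all new edges simply, which gives (ii).
\end{proof}

\section{Proofs of Theorems~\ref{thm:1} and~\ref{thm:3}}
\label{sec:thm1}

\noindent In both proofs we apply Theorem~\ref{thm:completion} to
a graph in which odd circuits hang on bridges. The theorem will
force these bridges into all three members of every near-optimal
$3$-array.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Write $d=5+k_1+\dots+k_5$ with all $k_i\ge 3$. Take a $5$-cycle
$C=(x_1x_2x_3x_4x_5)$ and, for each $i\in\{1,\dots,5\}$, a further
circuit $C_i$ of length $2k_i-1$ with a distinguished vertex
$t_i$. Let $\Phi$ be obtained from these six disjoint circuits by
adding the edges $s_i=x_it_i$. The sets $D_i=V(C_i)-\{t_i\}$ have
even size and partition the $2$-valent vertices of $\Phi$. Let $G$
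be the cyclically $5$-edge-connected cubic graph provided by
Theorem~\ref{thm:completion}.

We first exhibit a $3$-array with $d$ uncovered edges. Start with
the three colour classes of the colouring in
Theorem~\ref{thm:completion}~(i). Add $s_1,\dots,s_5$ to all three
of them, and for each $i$ add the perfect matching of the path
$C_i-t_i$ to the second and the third. This produces three perfect
matchings of $G$. They miss the five edges of $C$, exactly $k_i$
edges of each $C_i$, and nothing else.

Now let $\M=(M_1,M_2,M_3)$ be any $3$-array with fewer than $N$
uncovered edges. The circuit $C_i$ is odd, so each $M_j$ contains
an odd number of the edges leaving it. These edges are $s_i$ and
the edges $e_v$ with $v\in D_i$. By
Theorem~\ref{thm:completion}~(ii), $M_j$ contains an even number
of the latter, and hence $s_i\in M_j$. Thus $s_1,\dots,s_5$ are
triply covered, and all five edges of $C$ are uncovered.

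The two edges of $C_i$ at $t_i$ are uncovered as well. At each
vertex $v\in D_i$ the edge $e_v$ is simply covered, so the weights
along $C_i$, starting from $t_i$, are $0,2,0,\dots,2,0$.
Therefore $\M$ leaves exactly $d$ edges uncovered. In particular,
$\df(G)=d$ and $G$ is a snark.

Finally, two matchings contain at most four edges of a $5$-cycle.
So $\M$ does not extend to a Berge cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
The first statement follows from Proposition~\ref{prop:five}. For
the second, write $d=k_1+k_2$ with $k_1,k_2\ge3$. Let $\Phi$
consist of two disjoint circuits $C_1$ and $C_2$, of lengths
$2k_1-1$ and $2k_2-1$, and one edge $s=t_1t_2$ with $t_i$ on
$C_i$. Apply Theorem~\ref{thm:completion} with
$D_i=V(C_i)-\{t_i\}$ to obtain a cyclically $5$-edge-connected
cubic graph $G$.

We can now repeat the previous proof with $s$ in the role of each
$s_i$. It shows that $G$ has a $3$-array with $d$ uncovered edges,
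and that every $3$-array with fewer than $N$ uncovered edges covers
$s$ triply and misses exactly $k_1+k_2=d$ edges. Hence $\df(G)=d$.
As $G$ has more than $N$ edges, we also get $\rdf(G)\ge N$.
\end{proof}

\begin{remark}
{\rm In both families, every $3$-array leaves either exactly $d$
or at least $N$ edges uncovered. In the graphs of
Theorem~\ref{thm:1}, any three members of a Berge cover must
therefore miss at least $N$ edges, however large $N$ is compared
with the defect.}
\end{remark}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:thm2}

\noindent We build four marked graphs $P$, $A$, $Q$, and $R$, each
containing copies of the previous one. Throughout this section and
the next, the \emph{prism} is the cubic graph with triangles
$a_1a_2a_3$ and $b_1b_2b_3$ and \emph{rungs} $r_i=a_ib_i$. Each of
its perfect matchings contains at least one rung.

Three distinct perfect matchings of $Pg$ cover three edges doubly,
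no edge triply, and leave three edges uncovered. Their core is
thus a $6$-cycle $H$. The other three perfect matchings have the
same core, with the weights $0$ and $2$ interchanged. Let $P$ be
the Petersen graph with all edges outside $H$ marked.

\begin{lemma}\label{lem:P}
Every admissible $3$-array of $P$ consists of three distinct
perfect matchings, and its weights on $H$ are alternately $0$ and
$2$. There is an admissible array in which a given edge of $H$
lies in any two prescribed members, and one in which a given
marked edge has any prescribed colour.
\end{lemma}

\begin{proof}
Each vertex of $H$ is incident with a marked edge, so the weights
of consecutive edges of $H$ add up to $2$. They cannot all be $1$,
because $Pg$ has no colouring. Only three edges then have weight
greater than $1$, which shows that no two members coincide. For
the second statement, take one of the two arrays described above
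and permute its members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We begin by forcing an edge to be triply covered.

\medskip\noindent
Claim 1. \emph{There is a marked graph $A$ with an edge $a$ such
that $A$ has an admissible array, and every admissible array
covers $a$ triply and leaves exactly $7$ edges uncovered.}

\medskip\noindent
\emph{Proof of Claim 1.} In the prism, mark $r_2$ and $r_3$, and
insert $P$ into $a_2a_3$ along an edge of $H$. Put $a=r_1$. The
prism has the array consisting of $\{r_1,r_2,r_3\}$ and two copies
of $\{r_1,a_2a_3,b_2b_3\}$. By Lemma~\ref{lem:P}, it extends to an
admissible array of $A$.

In any admissible array we have $w(a_2a_3)\in\{0,2\}$, by
Lemma~\ref{lem:P}, and
\[
w(a_1a_2)=w(a_1a_3)=2-w(a_2a_3).
\]
The weights at $a_1$ add up to $3$, so $w(a_2a_3)=2$ and $r_1$ is
triply covered. The uncovered edges are the four edges adjacent to
$r_1$ and three edges of $P$. This proves Claim~1.

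\medskip\noindent
Claim 2. \emph{There is a marked graph $Q$ with an edge $q$ such
that $Q$ has an admissible array, and every admissible array $\M$
covers $q$ triply and leaves exactly $24$ edges uncovered.
Moreover, any collection of perfect matchings that covers $U(\M)$
has at least three members avoiding $q$.}

\medskip\noindent
\emph{Proof of Claim 2.} Take an unmarked Petersen graph, a
perfect matching $M$ of it, and three distinct edges $q$, $q'$,
and $q''$ of $M$. Form $Q$ by inserting a copy of $A$, along $a$,
into each of $q'$ and $q''$. The array $(M,M,M)$ extends to an
admissible array of $Q$. Conversely, by Claim~1, all three
matchings induced on $Pg$ by an admissible array contain $q'$ and
$q''$, and so they equal $M$. Hence $q$ is triply covered, and the
uncovered edges are the ten edges of $Pg-M$ and seven edges in
each copy of $A$.

Now consider the five perfect matchings of $Pg$ different from
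$M$. Any two of them share an edge that lies in no third perfect
matching, and in particular not in $M$. A collection of perfect
matchings covering $Pg-M$ must therefore contain at least four of
these five. Only one of the five contains $q$, and Claim~2
follows.

\medskip\noindent
Claim 3. \emph{There is a marked graph $R$ with an edge $r$ such
that $R$ has an admissible array, and every admissible array $\M$
covers $r$ triply and leaves exactly $78$ edges uncovered.
Moreover, $U(\M)$ cannot be covered with four perfect matchings,
and whenever five perfect matchings cover it, one of them
contains~$r$.}

\medskip\noindent
\emph{Proof of Claim 3.} Insert a copy of $Q$, along $q$, into
each rung of an unmarked prism, and let $r$ be one of the two
copies of $r_1$. By Claim~2, admissible arrays exist, and all of
them cover the three rungs triply. The uncovered edges are the six
edges of the triangles and $24$ edges in each copy of $Q$, which
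makes $78$ in total.

Suppose that $k$ perfect matchings cover these edges. By Claim~2,
each rung belongs to at most $k-3$ of the matchings induced on the
prism. Since each of these matchings contains a rung, we have
$k\le 3(k-3)$, that is, $k\ge5$. If $k=5$, then $r_2$ and $r_3$
together meet at most four of the matchings, so some matching
contains $r_1$. Claim~3 is proved.

\medskip

Statement (i) now follows by applying Lemma~\ref{lem:marks} to
$R$.

In Statement (ii), one implication is trivial: a Berge cover
covers the edges missed by any $3$-array. For the converse, assume
that every bridgeless cubic graph has an optimal $3$-array whose
uncovered edges can be covered with five perfect matchings. Let
$G_0$ be an arbitrary bridgeless cubic graph and let $M$ be a
perfect matching of $G_0$. Form a marked graph $B$ by inserting a
copy of $R$, along $r$, into every edge of $M$. By Claim~3, the
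array $(M,M,M)$ extends to an admissible array of $B$, and every
admissible array of $B$ induces $(M,M,M)$ on $G_0$.

Apply our assumption to a graph $G$ obtained from $B$ by
Lemma~\ref{lem:marks}. We get an admissible array $\M'$ of $B$ and
five perfect matchings of $B$ that cover $U(\M')$. The five
matchings they induce on $G_0$ cover all edges outside $M$,
because these edges belong to $U(\M')$. They also cover every edge
of $M$, by the last part of Claim~3. Thus they form a Berge cover
of $G_0$.
\end{proof}

\section{Family of snarks with regular optimal arrays that do not
extend}\label{sec:regular}

\noindent The optimal arrays in Theorems~\ref{thm:1}
and~\ref{thm:2} have triply covered edges, and one might hope that
such edges are the only obstacle to an extension. The following
family shows that they are not. It also lowers the defect of our
examples.

\begin{proposition}\label{prop:regular}
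There exist infinitely many snarks of defect $11$ in which every
optimal $3$-array is regular, but none extends to a Berge cover.
\end{proposition}

\begin{proof}
In the prism, mark the edges $a_1a_3$, $a_2a_3$, $b_1b_3$, and
$b_2b_3$. Insert a copy of $P$ into each of $r_1$ and $r_2$ along
an edge of $H$, and a third copy into $r_3$ along a marked edge.
Let $B$ be the resulting marked graph. By Lemma~\ref{lem:P}, the
array
\[
\{r_1,r_2,r_3\},\qquad \{r_1,a_2a_3,b_2b_3\},\qquad
\{r_2,a_1a_3,b_1b_3\}
\]
of the prism extends to an admissible array of $B$.

Consider any admissible array of $B$. On the prism we have
$w(r_3)=1$ and $w(r_1)=w(r_2)=2-w(a_1a_2)$, the latter value being
$0$ or $2$. The total weight of the rungs is at least $3$, so
$w(r_1)=w(r_2)=2$. The array is therefore regular, and it misses
exactly $11$ edges: $a_1a_2$, $b_1b_2$, and three edges in each
copy of $P$.

Suppose that two perfect matchings $M_4$ and $M_5$ cover these
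edges. In each copy of $P$ the array induces three distinct
perfect matchings, and the uncovered edges are the pairwise
intersections of the other three. Hence $M_4$ and $M_5$ induce two
distinct members of the latter triple. It follows that neither of
them contains a doubly covered edge of that copy, and at most one
of them contains any given simply covered edge. On the prism,
$M_4$ and $M_5$ thus both avoid $r_1$ and $r_2$, and one of them
also avoids $r_3$. This is impossible, since every perfect
matching of the prism contains a rung.

It remains to apply Lemma~\ref{lem:marks} to $B$ for all $N>11$.
\end{proof}

\begin{remark}
{\rm The graphs in Proposition~\ref{prop:regular} have
$2$-edge-cuts. We do not know whether a regular optimal $3$-array
of a cyclically $4$-edge-connected cubic graph always extends to a
Berge cover. Nor do we know the smallest defect for which an
optimal array can fail to extend; by \cite{KMNS-Berge} and
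Proposition~\ref{prop:regular} it lies between $4$ and $11$.}
\end{remark}

\end{document}
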